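# A short, self-contained proof of Adan-Bante's derived length bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adan-Bante proved that if $\chi$ is a faithful irreducible character of a finite solvable group $G$, then the derived length of $G$ is bounded linearly in the number of distinct irreducible constituents of $\chi\bar\chi$. Both of her proofs rest on a deep theorem of Keller on orbit sizes. We give a proof of about two pages that uses only textbook facts and yields explicit constants.

## 1. Introduction

All groups are finite, all characters are complex, and $\log$ means $\log_2$. We write $G^{(i)}$ for the terms of the derived series and $\operatorname{dl}(G)$ for the derived length. For $\chi\in\operatorname{Irr}(G)$, let $\eta(\chi)$ be the number of distinct nonprincipal irreducible constituents of $\chi\bar\chi$.

**Theorem A.** *There is an absolute constant $c$ such that, for every solvable group $G$ and every $\chi\in\operatorname{Irr}(G)$,*
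$$\operatorname{dl}(G/\ker\chi)\le c\,\eta(\chi)+1 .$$
*One may take $c=305$.*

### Previous work

The bound $\operatorname{dl}(G/\ker\chi)\le C\eta(\chi)+D$ is the main theorem of Adan-Bante [1]. Chen [5] lowered her bound for $\eta(\chi)>2$. In [3], Adan-Bante classified the case $\eta(\chi)=1$ and obtained the bound $18$ when $\eta(\chi)=2$.

The simplest earlier proof that I know is in her sequel [2], which extends the theorem to products $\chi\psi$. It builds a normal series out of "extreme triples" and proves that a certain centralizer in each factor is abelian. It then uses vanishing of characters to obtain a linear group with few orbits.

In both [1] and [2], the decisive step is Keller's theorem, the outcome of the three papers [8]. This says that the derived length of a solvable irreducible linear group on a finite vector space is at most logarithmic in the number of its orbit sizes.

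### What is new

The contribution is the proof, which simplifies both halves of the argument.

1. **Keller's theorem is not needed.** As observed in [2], a bound linear in the number of orbits suffices, but there this bound is still quoted from Keller. Lemma 1 proves it directly by a short induction. The proof uses no classification results, no theory of extraspecial groups, and no quoted bounds on orders or derived lengths.

2. **The character theory becomes one short induction.** We descend the derived series itself, looking at its last term that acts irreducibly. The reducing chains of [1], the extreme triples of [2], the vanishing arguments and the centralizer lemma all disappear. They are replaced by Schur's lemma and the fact that a group acts on a line through an abelian quotient.

Sections 2 and 3 are the whole proof. They use Maschke's theorem, Schur's lemma, Clifford's theorem, and the following fact due to Galois: a solvable primitive permutation group of degree $m>1$ has a self-centralizing elementary abelian minimal normal subgroup of order $m$.

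Section 4 is not needed for Theorem A. It recovers the main theorem of [2] and Theorems B and C of [1] in a few lines each.

**Borrowed ideas.** The plan of bounding a number of orbits by a number of constituents is Adan-Bante's, and Step 2 in Section 3 is the dual form of her counting argument. The primitive case of Lemma 1 uses a stripped-down form of the classical structure theory of solvable linear groups [11]. Comparing the order of such a group with the number of vectors is familiar from the work of Huppert, Foulser and Seager on solvable groups of small rank [6, 7, 10]. A qualitative form of Lemma 1 is deduced from that theory in [4, §4].

## 2. Linear groups with few orbits

Since $(\log n)^2=o(n)$, we can fix a positive integer $a$ such that
$$8(\log n)^2+4\log n\le n+a\qquad\text{for all } n\ge1. \tag{1}$$
Put $c=a+5$. The value $a=300$ works, as checked at the end of this section.

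**Lemma 1.** *Let $V\ne0$ be a finite vector space over a prime field. Let $H\le \operatorname{GL}(V)$ be solvable and irreducible, with at most $r$ orbits on the nonzero vectors. Then $\operatorname{dl}(H)<cr$.*

*Proof.* We use induction on $|V|$.

**Case 1: $H$ is imprimitive.** Write $V=V_1\oplus\dots\oplus V_m$, where $H$ permutes the nonzero subspaces $V_j$ and $m>1$ is as small as possible. Let $K$ be the kernel of this permutation action. As $H$ is irreducible, the action is transitive and the stabilizer $H_j$ of $V_j$ is irreducible on $V_j$. As $m$ is minimal, $S=H/K$ is a primitive permutation group.

The number of nonzero components of a vector is constant on each orbit, and it takes each of the values $2,\dots,m$. So at most $r-m+1$ orbits of $H$ meet $V_j\setminus\{0\}$. An element of $H$ that maps a nonzero vector of $V_j$ into $V_j$ lies in $H_j$. Hence $H_j$ has at most $r-m+1$ orbits on $V_j\setminus\{0\}$. Since $K$ embeds in the direct product of the groups induced by the $H_j$ on the $V_j$, induction gives
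$$\operatorname{dl}(K)<c(r-m+1).$$

Let $A$ be the minimal normal subgroup of $S$ given by Galois's theorem. Then $|A|=m<|V|$, and $S/A$ acts faithfully and irreducibly on $A$ with at most $m-1$ orbits on the nonidentity elements. By induction,
$$\operatorname{dl}(S)\le 1+\operatorname{dl}(S/A)\le c(m-1).$$
Adding the two inequalities gives $\operatorname{dl}(H)<cr$.

**Case 2: $H$ is primitive.** Let $B$ be maximal among the normal subgroups of $H$ that are nilpotent of class at most $2$, and put $Z=\mathbf Z(B)$. Then
$$\mathbf C_H(B)=Z. \tag{2}$$
Otherwise, solvability gives $Y\trianglelefteq H$ with $Z<Y\le \mathbf C_H(B)$ and $Y'\le Z$. Then $BY>B$ and $(BY)'=B'Y'\le Z\le \mathbf Z(BY)$, contrary to the choice of $B$.

By Clifford's theorem and primitivity, $V$ is a homogeneous module for the abelian group $Z$. So $Z$ spans a field $F\subseteq\operatorname{End}(V)$. Put
$$q=|F|,\qquad n=\dim_FV,\qquad C=\mathbf C_H(Z)\le \operatorname{GL}_F(V).$$
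The group $Z\le F^\times$ is cyclic, and $H/C$ embeds in $\operatorname{Aut}(Z)$. Thus $Z$ and $H/C$ are both abelian of order at most $q-1$.

We next bound $|C:Z|$. Let $D=\mathbf C_C(B/Z)$, so that $B\le D$. For $x\in D$ and $b\in B$ we have
$$bxb^{-1}=\varphi_x(b)\,x\qquad\text{with }\varphi_x(b)\in Z\subseteq F .$$
So $x$ is a common eigenvector for the conjugation action of $B$ on the $F$-space $\operatorname{End}_F(V)$. If $\varphi_x=\varphi_y$, then $y^{-1}x$ centralizes $B$, and so $xZ=yZ$ by (2). Representatives of the cosets of $Z$ in $D$ therefore have distinct systems of eigenvalues, and are linearly independent. Hence
$$|B:Z|\le|D:Z|\le n^2 .$$

In particular, $B/Z$ is generated by at most $2\log n$ elements, so
$$|C:D|\le|\operatorname{Aut}(B/Z)|\le (n^2)^{2\log n}.$$
Thus $|C:Z|\le2^t$, where $t=4(\log n)^2+2\log n$. A solvable group of order at most $2^t$ has derived length at most $t$. Therefore
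$$\operatorname{dl}(H)\le t+2\qquad\text{and}\qquad |H|\le (q-1)^2\,2^t .$$

Finally, count the nonzero vectors:
$$(q-1)^2q^{n-2}\le q^n-1\le r|H|\le r(q-1)^2\,2^t .$$
This gives $n-2\le\log_q(r2^t)\le t+\log r\le t+r-1$. By (1),
$$2t\le n+a\le t+r+a+1 .$$
Hence $\operatorname{dl}(H)\le t+2\le r+a+3<cr$. ∎

*The numerical value.* To see that $a=300$ satisfies (1), put $f(x)=8x^2+4x-2^x$. On $[0,5.5]$ we have $f(x)\le 8x^2+4x\le264$. On $[5.5,\infty)$ the function is concave, with $f'(7)>0$, $-2<f'(7.5)<0$ and $f(7.5)<299$. Its maximum there is attained in $[7,7.5]$ and is less than $300$. I have not tried to optimize the constant.

## 3. Proof of Theorem A

Theorem A is the case $N=G$, $\theta=\chi$, $\Delta=\chi\bar\chi$ of the following statement, which is suited to induction. We call a character *trivial on* a subgroup if that subgroup lies in its kernel.

**Proposition 2.** *Let $G$ be solvable, $N\trianglelefteq G$ and $\theta\in\operatorname{Irr}(N)$. Let $\Delta$ be a character of $G$ such that $\theta\bar\theta$ is a summand of $\Delta_N$. If at most $s$ distinct irreducible constituents of $\Delta$ are nontrivial on $N$, then*
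$$N^{(cs+1)}\le\ker\theta .$$

*Proof.* We use induction on $|N|$. If $\theta$ is linear, then $N'\le\ker\theta$ and we are done.

Otherwise, let $W$ be a module affording $\theta$. Since $N$ is solvable and $\dim W>1$, there is a largest $i\ge0$ such that $L=N^{(i)}$ is irreducible on $W$. Note that $L\trianglelefteq G$. Let $r$ be the number of distinct irreducible constituents of $\Delta$ that are trivial on $L'$ but not on $L$. Steps 1–3 show that
$$i+1\le cr. \tag{3}$$

**Step 1: a group of linear characters.** The group $N$ acts on $\operatorname{End}(W)$ by conjugation, with character $\theta\bar\theta$. For a linear character $\lambda$ of $L$, put
$$E_\lambda=\{f\in\operatorname{End}(W): xfx^{-1}=\lambda(x)f\ \text{ for all }x\in L\}.$$
The kernel of any $f\in E_\lambda$ is $L$-invariant, so every nonzero $f\in E_\lambda$ is invertible. For such an $f$, the space $f^{-1}E_\lambda$ consists of scalars by Schur's lemma. Thus $\dim E_\lambda\le1$.

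We have $E_\lambda E_\mu\subseteq E_{\lambda\mu}$, and $y^{-1}E_\lambda y=E_{\lambda^y}$ for $y\in N$. It follows that
$$\Lambda=\{\lambda:E_\lambda\neq0\}$$
is an $N$-invariant subgroup of $\operatorname{Hom}(L,\mathbb C^\times)$. Since $L/L'$ is abelian, $\bigoplus_\lambda E_\lambda=\operatorname{End}_{L'}(W)$. This space has dimension greater than $1$ because $L'$ is reducible on $W$. So $\Lambda\neq1$.

**Step 2: few orbits.** Let $T$ be a minimal nontrivial $N$-invariant subgroup of $\Lambda$. Let $H$ be the stabilizer of $T$ in the action of $G$ on $\operatorname{Hom}(L,\mathbb C^\times)$. Then $T$ is elementary abelian, and $H\ge N$ acts irreducibly on it.

For $g\in G$, the subgroup $T\cap T^g$ is $N$-invariant, so it is $1$ or $T$. Hence two nonidentity elements of $T$ that are $G$-conjugate are already $H$-conjugate.

Each $\lambda\in T\setminus\{1\}$ occurs in $(\theta\bar\theta)_L$, and so in $\alpha_L$ for some irreducible constituent $\alpha$ of $\Delta$. By Clifford's theorem, the irreducible constituents of $\alpha_L$ are exactly the $G$-conjugates of $\lambda$. So $\alpha$ is trivial on $L'$ but not on $L$, and $\alpha$ determines the $H$-orbit of $\lambda$. Thus $H$ has at most $r$ orbits on $T\setminus\{1\}$. Lemma 1 gives
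$$k:=\operatorname{dl}\bigl(H/\mathbf C_H(T)\bigr)<cr .$$

**Step 3: acting on a line.** Take $\lambda\in T\setminus\{1\}$. The group $N^{(k)}\le H^{(k)}$ fixes $\lambda$, so it acts on the line $E_\lambda$. Its derived subgroup $N^{(k+1)}$ therefore acts trivially on $E_\lambda$. But $N^{(i)}=L$ acts on $E_\lambda$ by $\lambda\ne1$. Hence $i\le k<cr$, which proves (3).

**Step 4: induction.** Let $\phi$ be any irreducible constituent of $\theta_{L'}$. Then $\phi\bar\phi$ is a summand of $\Delta_{L'}$, and at most $s-r$ distinct irreducible constituents of $\Delta$ are nontrivial on $L'$. Since $L'=N^{(i+1)}<N$, inequality (3) and induction give
$$N^{(cs+1)}\le (L')^{(c(s-r)+1)}\le\ker\phi .$$
This holds for every such $\phi$, so $N^{(cs+1)}\le\ker\theta$. ∎

This completes the proof of Theorem A.

## 4. Complements

The main theorem of [2] is another special case of Proposition 2.

**Corollary 3.** *Let $G$ be solvable and $\chi,\psi\in\operatorname{Irr}(G)$. If $\chi\psi$ has $n$ distinct irreducible constituents and $\alpha$ is one of them, then*
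$$\operatorname{dl}\bigl(\ker\alpha/\ker(\chi\psi)\bigr)\le c(n-1)+1 .$$

*Proof.* Put $N=\ker\alpha$. Since $1_N$ occurs in $(\chi\psi)_N$, the characters $\chi_N$ and $\bar\psi_N$ have a common irreducible constituent $\theta$. Proposition 2, with $\Delta=\chi\psi$ and $s=n-1$, gives $N^{(cs+1)}\le\ker\theta$. The subgroup $N^{(cs+1)}$ is normal in $G$, so by Clifford's theorem it lies in $\ker\chi\cap\ker\psi\le\ker(\chi\psi)$. ∎

For completeness, here are brief proofs of Theorems B and C of [1]. They follow the ideas of that paper but need no reducing chains.

**Proposition 4** (Adan-Bante). *Let $G$ be solvable and $\chi\in\operatorname{Irr}(G)$ with $\chi(1)>1$.*

*(a) The degree $\chi(1)$ has at most $\eta(\chi)$ distinct prime divisors. If $G$ is supersolvable, then $\chi(1)$ is a product of at most $\eta(\chi)-1$ primes.*

*(b) If $\alpha$ has maximal kernel among the nonprincipal irreducible constituents of $\chi\bar\chi$, then $[\chi\bar\chi,\alpha]=1$.*

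*Proof.* (a) We may assume that $\chi$ is faithful. Take a chief series $G=N_0>\dots>N_\ell=1$ through $\mathbf Z(G)$. Put $\theta_0=\chi$, and choose $\theta_j\in\operatorname{Irr}(N_j)$ under $\theta_{j-1}$.

Call $j$ *marked* if $(\chi\bar\chi)_{N_{j-1}}$ contains a nonprincipal linear character of $N_{j-1}/N_j$. In that case, by Clifford's theorem, some irreducible constituent of $\chi\bar\chi$ is trivial on $N_j$ but not on $N_{j-1}$. So at most $\eta(\chi)$ indices are marked.

The ratio $\theta_{j-1}(1)/\theta_j(1)$ divides the prime power $|N_{j-1}:N_j|$, by [9, Corollary 11.29]. If the ratio exceeds $1$ and $W$ affords $\theta_{j-1}$, then $\operatorname{End}_{N_j}(W)\supsetneq\operatorname{End}_{N_{j-1}}(W)$, so $j$ is marked. This proves the first assertion.

If $G$ is supersolvable, each ratio is $1$ or a prime, so it suffices to find a marked index with ratio $1$. Take $j$ with $N_j=\mathbf Z(G)$. Then $N_{j-1}$ is abelian, so the ratio is $1$. As $N_{j-1}$ is not central, $\chi_{N_{j-1}}$ has distinct linear constituents $\mu$ and $\nu$. They agree on $\mathbf Z(G)$, so $\mu\bar\nu$ shows that $j$ is marked.

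(b) Let $L/\ker\alpha$ be a chief factor of $G$. No nonprincipal irreducible constituent of $\chi\bar\chi$ is trivial on $L$, so $[\chi_L,\chi_L]=1$. An irreducible constituent $\lambda$ of $\alpha_L$ is linear, and hence
$$[\chi\bar\chi,\alpha]\le[(\chi\bar\chi)_L,\lambda]=[\chi_L,\lambda\chi_L]\le1. \qquad ∎$$
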